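\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Sh}{{\rm Sh}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp densities for tensor powers]{Sharp densities for recovering cusp forms and representations from tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rajan proved that two newforms of weight at least two are twists of each other if the $m$-th powers of their Hecke eigenvalues agree on a set of primes of density greater than $1-2^{-(2m+1)}$. We show that the optimal constant is $3/4$ for even $m$ and $2/3$ for odd $m$. The same constants hold for all cusp forms on $GL_2$ over a number field, including Maass forms, with two necessary exceptions of Artin type. For $n$-dimensional $l$-adic representations with distinct Hodge--Tate weights we obtain the sharp bound $1-1/n^2$ and determine the obstruction to being twists. For arbitrary semisimple representations we recover the $m$-th tensor power from density greater than $1-1/(2n^{12})$, whatever the value of $m$. For odd $m\geq 3$ the optimal exponent of $n$ is $6$.
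\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, and let $\pi,\pi'$ be unitary cuspidal automorphic representations of $GL_2(\A_K)$. At an unramified finite place $v$, write $a_v(\pi)$ for the trace of the Satake parameter. For $m\geq 1$ put
\[ T_m=\{v \text{ unramified for } \pi,\pi' \mid a_v(\pi)^m=a_v(\pi')^m\}.\]
We say that $\pi,\pi'$ are \emph{twists} if $\pi'\simeq\pi\otimes\chi$ for a Hecke character $\chi$. We call $\pi$ \emph{finite dihedral}, \emph{tetrahedral} or \emph{octahedral} if it comes from a representation of the Weil group whose projective image is a finite dihedral group, $A_4$ or $S_4$ respectively. Upper Dirichlet density is denoted by $\overline\delta$, and upper natural density by $ud$.

\begin{theorem}\label{thm:gl2}
Suppose that $\pi$ and $\pi'$ are not both finite dihedral.

a) If $m$ is odd and $\overline\delta(T_m)>2/3$, then $\pi$ and $\pi'$ are twists.

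b) Suppose also that they are not both tetrahedral. If $|a_v(\pi)|=|a_v(\pi')|$ on a set of upper Dirichlet density greater than $3/4$, in particular if $\overline\delta(T_m)>3/4$ for some $m$, then $\pi$ and $\pi'$ are twists.

The constant $2/3$ is optimal for each odd $m$, and $3/4$ is optimal for each even $m$, already for elliptic curves over $\Q$. Neither exclusion can be removed.
\end{theorem}

\begin{corollary}\label{cor:mf}
Let $f,f'$ be newforms of weights $k,k'\geq 2$. Suppose that $a_p(f)^m=a_p(f')^m$ on a set of primes of upper natural density greater than $2/3$ if $m$ is odd, or greater than $3/4$ if $m$ is even. Then $k=k'$, and $f'$ is a twist of $f$ by a Dirichlet character. The bound is optimal for every $m$.
\end{corollary}

Rajan \cite[Theorem 1.1]{R04} obtained this conclusion with the bound $1-2^{-(2m+1)}$, and with any positive density if $f$ is not a CM form. For $m=2$ Ramakrishnan \cite{Ra2} had the bound $17/18$, which was improved by Wong \cite{Wo}. For $m=1$ Walji \cite{Wa} proved the bound $7/9$ for all pairs, $5/7$ if exactly one member is dihedral, and $3/5$ if neither is; see also \cite{Wo}. Our proof of a) reduces to $m=1$ and uses his method. The closest results to b) are those of Tsang \cite{Ts}. For non-dihedral pairs which are not twists, he bounds the lower density of $\{|a_v(\pi)|\neq|a_v(\pi')|\}$ from below by $14-8\sqrt3=0.143\ldots$ when neither member is tetrahedral or octahedral, and by constants between $1/8$ and $4/17$ otherwise. Part b) raises all of these to $1/4$, apart from the sharp value $1/8$ for two tetrahedral representations. The Ramanujan conjecture is not assumed.

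The same problem arises in any dimension. All representations $G_K\to GL_n(\overline\Q_l)$ of the absolute Galois group will be continuous, semisimple and unramified outside a finite set. For two of them we put
\[ T_m=\{v \text{ unramified}\mid \Tr\,\rho_1({\rm Frob}_v)^m=\Tr\,\rho_2({\rm Frob}_v)^m\}.\]
Call $\rho_1$ \emph{Lie multiplicity free} if, under the identity component of the Zariski closure of its image, it is a sum $\bigoplus_{i\in I}V_i$ of pairwise inequivalent irreducible representations. This holds if $\rho_1$ has distinct Hodge--Tate weights, and so it is the analogue of weight at least two. Let $r=|I|\leq n$, let $P$ be the group of permutations of $I$ induced by $G_K$, and define the finite group
\begin{equation}\label{sha}
\Sh(P,I)=\ker\Big(H^2(P,\Z^I/\Z)\to\prod_{g\in P}H^2(\langle g\rangle,\Z^I/\Z)\Big).
\end{equation}
Call $\rho_2$ a \emph{local twist} of $\rho_1$ if for every $g\in G_K$ there is a root of unity $\lambda$ such that $\rho_2(g)$ is conjugate to $\lambda\rho_1(g)$.

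\begin{theorem}\label{thm:free}
Let $\rho_1,\rho_2$ have dimension $n$, with $\rho_1$ Lie multiplicity free.

a) If $ud(T_m)>1-1/r^2$, then $\rho_2$ is a local twist of $\rho_1$.

b) The local twists of $\rho_1$, up to isomorphism and twisting by characters of finite order, are in bijection with $\Sh(P,I)$.

c) Suppose that $P$ has cyclic Sylow $p$-subgroups for all primes $p\mid\gcd(m,r)$, as happens if $r$ is prime or coprime to $m$. If $ud(T_m)>1-1/r^2$, then $\rho_2\simeq\rho_1\otimes\chi$ with $\chi$ of finite order.

d) Suppose that $r$ and $m$ are both even, or that $r>1$ is a power of a prime dividing $m$. Over a suitable $K$ there are irreducible $\rho_1,\rho_2$ of dimension $n=r$, with distinct Hodge--Tate weights, which are not local twists and for which $T_m$ has density $1-1/r^2$.
\end{theorem}

The case $r=1$ is Rajan's positive density theorem for tensor powers. The case $r=2$ gives the constant $3/4$ again. For $r>1$, \cite[\S3]{R04} treats one-dimensional $V_i$ with normal stabilizers, assuming that the tensor powers are isomorphic. Patankar and Rajan \cite{PR} obtain an isomorphism over a finite extension, under a density bound depending on the number of connected components. Local twists which are not twists go back to Blasius \cite{Bl}; see also Lapid \cite{La} and Fit\'e \cite{Fi}. Coppola, La Porta and Longo \cite{CLL} construct a finite cohomological obstruction for a closely related local-global problem, and give a coprimality criterion for its vanishing. The group \eqref{sha} is well known from the Hasse norm principle \cite{Vo}.

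Without a hypothesis on $\rho_1$ one can still ask to recover the tensor power. The method of \cite{R04} applies the strong multiplicity one theorem of \cite{R98} in dimension $n^m$, and needs density greater than $1-1/(2n^{2m})$. We show that the exponent stays bounded. Put
\[ e(m)=\begin{cases} m&\text{if } m\leq 2,\\ 3&\text{if } m\geq3 \text{ is odd},\\ 4&\text{if } m\geq 4 \text{ is even and } 3\nmid m,\\ 6&\text{if } 6\mid m.\end{cases}\]

\begin{theorem}\label{thm:all}
Let $\rho_1,\rho_2$ be any two representations of dimension $n$. If
\[ ud(T_m)>1-\frac1{2n^{2e(m)}},\]
then $\rho_1^{\otimes m}\simeq\rho_2^{\otimes m}$. For $m=2$ and for every odd $m\geq3$ the exponent $2e(m)$ cannot be lowered, even for irreducible representations.
\end{theorem}

For even $m\geq4$ we do not determine the best exponent. We show that it lies between $6$ and $8$ if $3\nmid m$, and between $8$ and $12$ if $6\mid m$.

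As in \cite{R98,R04}, the Galois group is replaced by its algebraic envelope, and densities become proportions of connected components. In Section \ref{sec:all} the equation $u^m=1$ is replaced by relations of length at most six among the Galois conjugates of $u$. Section \ref{sec:free} treats the multiplicity free case by comparing a permutation character with a monomial character. Theorems \ref{thm:free} and \ref{thm:all} are deduced in Section \ref{sec:smo}. Section \ref{sec:mf} proves Theorem \ref{thm:gl2}. Galois representations are not available there in general, and the main step is a polynomial inequality fitted to the known cases of functoriality.

\section{Tensor powers of arbitrary representations}\label{sec:all}

In this section and the next, $G$ is a reductive group over $\C$, not necessarily connected, and $\Phi=G/G^0$. Let $\rho_1,\rho_2$ be rational representations of $G$ of dimension $n$, with characters $\chi_1,\chi_2$, and fix $m$. A connected component of $G$ is \emph{good} if $\chi_1^m=\chi_2^m$ on it, and \emph{bad} otherwise. Components are irreducible varieties, so a component is good exactly when $\chi_2=\zeta\chi_1$ on it for some $\zeta\in\mu_m$. Let $\beta$ be the proportion of bad components. Thus $\beta=0$ means that $\rho_1^{\otimes m}\simeq\rho_2^{\otimes m}$.

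\subsection{Roots of unity}
Let $N$ be a multiple of $m$. For $a\in U=(\Z/N\Z)^*$, let $\sigma_a$ be the automorphism $\zeta\mapsto\zeta^a$ of $\Q(\mu_N)$. Put $e=e(m)$ and
\[ \mathcal A=\{(a_1,\dots,a_e)\in U^e\mid a_1+\dots+a_e\equiv0 \bmod m\}.\]

\begin{lemma}\label{lem:cyc}
The set $\mathcal A$ is nonempty. If $u\in\Q(\mu_N)^*$ satisfies $\prod_j\sigma_{a_j}(u)=1$ for all $(a_j)\in\mathcal A$, then $u^m=1$.
\end{lemma}

\begin{proof}
For $m\leq2$ take all $a_j=1$. Let $m\geq3$. According as $e=3,4,6$, the tuple
\[ (1,1,-2),\qquad(1,1,1,-3),\qquad(1,1,1,-1,-1,-1)\]
consists of units modulo $m$, and so lifts to $\mathcal A$. Multiplying $a_1$ by any $c\in U$ with $c\equiv1\bmod m$ gives another element of $\mathcal A$, whence $\sigma_c(u)=u$. So $u\in\Q(\mu_m)$, and we may take $N=m$.

If $e=3$, then $\sigma_{-2}(u)=u^{-2}$. Iterating gives $u=u^{(-2)^{|U|}}$, so $u$ is a root of unity. Thus $u=\pm\zeta$ with $\zeta\in\mu_m$, and $u^2\sigma_{-2}(u)=1$ forces the plus sign. In the other two cases $m$ is even, so it suffices to show that $u$ is a root of unity. For $e=4$ this follows in the same way from $\sigma_{-3}(u)=u^{-3}$.

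Let $e=6$, and let $W$ be the space of functions $h:U\to\C$ with $\sum_jh(a_j)=0$ for all $(a_j)\in\mathcal A$. We claim that $W=0$. Otherwise $W$, being stable under translation by $U$, contains a character $\psi$. The tuple displayed above gives $\psi(-1)=-1$. If $a$ and $2-a$ are both units, the tuple $(a,2-a,1,-1,-1,-1)$ gives $\psi(a)+\psi(2-a)=2$, and so $\psi(a)=1$. Now choose $(a_j)$ congruent to $(1,1,1,1,1,-5)$ modulo the $3$-part of $m$, and to $(1,1,1,-1,-1,-1)$ modulo the prime-to-$3$ part. This tuple lies in $\mathcal A$, and every $2-a_j$ is a unit. Hence $\sum_j\psi(a_j)=6$, a contradiction.

For each place $w$ of $\Q(\mu_m)$, the function $a\mapsto\log|\sigma_a(u)|_w$ lies in $W$. So $|u|_w=1$ for all $w$, and $u$ is a root of unity by Kronecker's theorem.
\end{proof}

\subsection{The proportion of bad components}

\begin{proposition}\label{prop:all}
If $\beta>0$, then $\beta\geq 1/(2n^{2e(m)})$.
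\end{proposition}

\begin{proof}
First let $G$ be finite, take $N=m|G|$, and suppose $\beta<1/(2n^{2e})$. For $(a_j)\in\mathcal A$, the functions $\Theta_i=\prod_j\sigma_{a_j}\circ\chi_i$, $i=1,2$, are characters of degree $n^e$. If $\chi_2(g)=\zeta\chi_1(g)$ with $\zeta\in\mu_m$, then $\Theta_2(g)=\zeta^{\sum a_j}\Theta_1(g)=\Theta_1(g)$. As in the argument of Serre and Rajan \cite{R98}, it follows that
\[ \frac1{|G|}\sum_{g}|\Theta_1(g)-\Theta_2(g)|^2\leq 4n^{2e}\beta<2.\]
For distinct characters of equal degree the left side is at least $2$. Hence $\Theta_1=\Theta_2$ for every element of $\mathcal A$. In particular $\chi_1$ and $\chi_2$ have the same zeros. At any other $g$, Lemma \ref{lem:cyc} applies to $u=\chi_2(g)/\chi_1(g)$. So $\beta=0$.

In general, let $H$ be a maximal torus of $G^0$ and $\mathcal N$ its normalizer in $G$. Then $\mathcal N^0=H$, and $\mathcal N$ meets every component of $G$. There is a finite subgroup $\Gamma_1$ with $\mathcal N=H\Gamma_1$ \cite[Lemme 5.11]{BS}. Let $H[j]$ be the $j$-torsion of $H$. The finite groups $\Gamma_j=H[j]\Gamma_1$ surject onto $\Phi$, and their union is Zariski dense in $\mathcal N$.

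Suppose $\beta>0$. By the Jordan decomposition, $\chi_1^m-\chi_2^m$ is nonzero at some semisimple element. Such an element normalizes a maximal torus \cite[Theorem 7.5]{St}, and so is conjugate into $\mathcal N$. Therefore $\chi_1^m-\chi_2^m$ is not identically zero on some $\Gamma_j$. It is nonzero on a proportion at most $\beta$ of $\Gamma_j$, and the finite case gives the result.
\end{proof}

\begin{example}\label{ex:all}
Let $q$ be a prime or $4$, let $p$ be the prime dividing $q$, and let $d=p^j$ with $j\geq 1$. Let $\Delta$ be the Heisenberg group of operators on functions $\F_p^j\to\C$ generated by the translations, the multiplications by characters, and the scalars $\mu_q$. Its character $\alpha$ is irreducible of degree $d$, and vanishes outside the subgroup $\mu_q$, which has index $d^2$.

For $m=2$ take $q=2$ and $G=(\Delta\times\{\pm1\})\wr\Z/2$. Induce the characters $(g,\epsilon)\mapsto\alpha(g)$ and $(g,\epsilon)\mapsto\epsilon\alpha(g)$ of the first factor from the base group to $G$. We get irreducible characters of degree $n=2d$ which vanish outside the base group, and are equal on it to $\alpha(g_1)+\alpha(g_2)$ and $\epsilon_1\alpha(g_1)+\epsilon_2\alpha(g_2)$. Their squares differ exactly when $g_1,g_2$ are scalar and $\epsilon_1\neq\epsilon_2$. So $\beta=4/n^4$.

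For $m\geq3$ choose $q\mid m$ and take $G=\Delta\wr\Z/s$, with $s$ specified below. Let $\chi_1$ be the irreducible character of degree $n=sd$ which is $\sum_i\alpha(g_i)$ on the base group and zero elsewhere, and let $\chi_2=\overline{\chi_1}$. On the base group $z=\chi_1/d$ is a sum of elements of $\mu_q$, one for each scalar $g_i$. If there are at most two terms, then $z\in\mu_q\bar z$, because $\zeta+\zeta'=\zeta\zeta'\,\overline{(\zeta+\zeta')}$.

If $6\nmid m$, take $s=3$ and consider $z=2+\zeta$ with $\zeta=e^{2\pi i/q}$. When $q=3$, the ratio $z/\bar z$ has order $6$. When $q\geq4$ it is not a root of unity. Indeed $0<\arg z<\pi/q$ shows that it is not in $\mu_q$, and for $q\geq5$ the congruence $z\equiv\bar z\equiv3\bmod(1-\zeta)$ shows that it is not in $-\mu_q$. In all cases $z^m\neq\bar z^m$.

If $6\mid m$, take $q=3$ and $s=4$. Every sum of three cube roots of unity satisfies $z^6=\bar z^6$. But $z=3+e^{2\pi i/3}$ has norm $7$, so $z/\bar z$ is not a unit.

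In both cases bad elements exist, and all their coordinates $g_i$ are scalar. Hence
\[ 0<\beta\leq 3^5/n^6\quad(m\geq 3,\ 6\nmid m),\qquad 0<\beta\leq4^7/n^8\quad(6\mid m).\]
\end{example}

\begin{question}
For even $m\geq4$, is the best exponent in Proposition \ref{prop:all} the one given by Example \ref{ex:all}?
\end{question}

\section{Induced representations: the multiplicity free case}\label{sec:free}

Assume now that $\rho_1|G^0=\bigoplus_{i\in I}V_i$, with $r$ pairwise inequivalent irreducible summands. The group $\Phi$ permutes $I$. Write $I^g$ for the fixed points of $g$, and $\Phi_i$ for the stabilizer of $i$. The centralizer of $\rho_1(G^0)$ in $GL_n$ is the permutation module $D=(\C^*)^I$. A cocycle $c:\Phi\to D$ defines a representation
\[ \rho_c(g)=c(g)\rho_1(g),\]
a point of view suggested in \cite[\S3]{R04}. For each $i$, the map $\eta_i(g)=c(g)_i$ is a character of $\Phi_i$. By Shapiro's lemma, $c$ is a coboundary if and only if all the $\eta_i$ are trivial.

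\begin{lemma}\label{lem:cocycle}
If $\beta<1/r$, then $\rho_2\simeq\rho_c$ for some cocycle $c$. For $\rho_2=\rho_c$ with $c$ arbitrary, the component $gG^0$ is good if and only if there is $\zeta\in\mu_m$ with $c(g)_i=\zeta$ for all $i\in I^g$.
\end{lemma}

\begin{proof}
For $h\in G^0$ we have $\chi_1(gh)=\sum_{i\in I^g}f_i(h)$, where $f_i(h)=\Tr(\rho_1(gh)|V_i)$. By Burnside's theorem, $f_i$ is a nonzero matrix coefficient of $V_i$. The spaces of matrix coefficients of inequivalent irreducible representations are linearly independent. So if $gG^0$ is good, every $V_i$ with $i\in I^g$ occurs in $\rho_2|G^0$.

If $\beta<1/r$, each $\Phi_i$ contains a good component, since its index is at most $r$. Thus all the $V_i$ occur in $\rho_2|G^0$. Comparing dimensions, we may assume that $\rho_2=\rho_1$ on $G^0$. Then $c(g)=\rho_2(g)\rho_1(g)^{-1}$ centralizes $\rho_1(G^0)$, and is a cocycle on $\Phi$.

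The second assertion follows from $\Tr\,\rho_c(gh)=\sum_{i\in I^g}c(g)_if_i(h)$ and the linear independence of the $f_i$.
\end{proof}

Call $c$ \emph{locally scalar} if, for each $g$, the value $c(g)_i$ is the same for all $i\in I^g$. This property depends only on the class of $c$.

\begin{proposition}\label{prop:free}
If $\beta<1/r^2$, then $\rho_2\simeq\rho_c$ with $c$ locally scalar. If moreover $r\geq2$, then $c^m$ is a coboundary.
\end{proposition}

\begin{proof}
Take $c$ from Lemma \ref{lem:cocycle}. The function $\theta_0(g)=|I^g|$ is the character of the permutation representation of $\Phi$ on $\C^I$. Multiplying the permutation matrix of $g$ by $c(g)$ gives a monomial representation, with character $\theta(g)=\sum_{i\in I^g}c(g)_i$. Hence
\[ \langle\theta_0,\theta_0\rangle-\langle\theta,\theta\rangle=\frac1{|\Phi|}\sum_{g\in\Phi}\big(\theta_0(g)^2-|\theta(g)|^2\big)\]
is an integer. Each summand lies in $[0,r^2]$, and vanishes if $g$ is good. The integer therefore lies in $[0,\beta r^2]$, and so is zero. Thus $|\theta(g)|=|I^g|$ for all $g$. The $c(g)_i$ with $i\in I^g$ are roots of unity, so they are all equal.

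If some $\eta_i^m$ is nontrivial, then at least half the elements of $\Phi_i$ are bad. This gives $\beta\geq1/(2r)$, which is impossible when $r\geq2$.
\end{proof}

\begin{example}\label{ex:free}
Let $\Psi$ be a finite group of $r\times r$ monomial matrices with nonzero entries in $\mu_m$, acting transitively on the set $I$ of coordinates. Writing $g\in\Psi$ as a diagonal matrix $c(g)$ times a permutation matrix defines a cocycle. The criterion of Lemma \ref{lem:cocycle} fails exactly for those $g$ with two different nonzero diagonal entries. In the following two groups, the proportion of such $g$ is $1/r^2$.

Let $r=2d$ and $m$ be even, and let $Z$ be the matrix of a $d$-cycle. Let $\Psi$ be generated by the block matrices ${\rm diag}(\pm Z^a,\pm Z^b)$ and the interchange of the two blocks. It has order $2r^2$, and the criterion fails only for the two elements $\pm{\rm diag}(1_d,-1_d)$.

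Let $r>1$ be a power of a prime $p\mid m$, and $I=\F_r$. Let $\Psi$ be generated by the permutations $x\mapsto ax+b$ and the diagonal matrices $(\zeta\psi(x))_{x\in I}$, where $\zeta\in\mu_p$ and $\psi$ is an additive character. It has order $pr^2(r-1)$. A nontrivial affine permutation has at most one fixed point. So the criterion fails only for the $p(r-1)$ diagonal matrices with $\psi\neq1$.
\end{example}

To classify locally scalar cocycles, let $\Gamma$ be any profinite group acting continuously on $I$, with image $P$. The modules $D$ and $\C^*\subset D$ are given the discrete topology, and all cocycles are continuous.

\begin{lemma}\label{lem:local}
A cocycle $c:\Gamma\to D$ is locally scalar if and only if its restriction to every closed procyclic subgroup $C$ is cohomologous to a character $C\to\C^*$.
\end{lemma}

\begin{proof}
The condition is sufficient, since a coboundary has $c(g)_i=1$ for $i\in I^g$. Conversely let $c$ be locally scalar. We may replace $C$ by a finite cyclic quotient through which both $c$ and the action factor. The characters $\eta_i$ of the stabilizers $C_i$ agree on the intersections $C_i\cap C_j$. For each prime $p$ the Sylow $p$-subgroups of the $C_i$ form a chain. Extend the character of the largest one to the Sylow $p$-subgroup of $C$. The product over $p$ is a character $\lambda$ of $C$ extending every $\eta_i$, and then $c\lambda^{-1}$ is a coboundary.
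\end{proof}

\begin{proposition}\label{prop:sha}
The group of locally scalar classes in $H^1(\Gamma,D)$, modulo the image of ${\rm Hom}(\Gamma,\C^*)$, embeds in $\Sh(P,I)$. The embedding is onto if $H^2(\Gamma,\C^*)=0$. The $p$-primary part of $\Sh(P,I)$ vanishes if $p\nmid r$, or if $P$ has a cyclic Sylow $p$-subgroup.
\end{proposition}

\begin{proof}
The exponential sequence identifies $H^2(Q,\Z^I/\Z)$ with $H^1(Q,D/\C^*)$ for every subgroup $Q\subset P$, compatibly with restriction. Consider the exact sequence
\[ {\rm Hom}(\Gamma,\C^*)\to H^1(\Gamma,D)\to H^1(\Gamma,D/\C^*)\to H^2(\Gamma,\C^*).\]
By Lemma \ref{lem:local}, a class is locally scalar exactly when its image in $H^1(\Gamma,D/\C^*)$ vanishes on all procyclic subgroups. Any class in $H^1(\Gamma,D/\C^*)$ with this vanishing property restricts to the zero homomorphism on $\ker(\Gamma\to P)$, and so is inflated from $P$. Since inflation is injective on $H^1$, these classes form a copy of $\Sh(P,I)$. This proves the first two assertions.

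The equivariant map $D/\C^*\to D$ given by $d\mapsto d^r/\prod_id_i$ lifts the $r$-th power map. It sends $\xi\in\Sh(P,I)$ to a class in $H^1(P,D)$ which vanishes on cyclic subgroups. All the characters $\eta_i$ of this class are trivial, so it is zero. Hence $r\xi=0$. Finally, restriction to a Sylow $p$-subgroup is injective on $p$-primary classes.
\end{proof}

\begin{remark}
If $P$ acts simply transitively, then $\Sh(P,I)=H^2(P,\C^*)$ is the Schur multiplier. So the obstruction is already nonzero for $r=4$ and $P=(\Z/2)^2$.
\end{remark}

\section{Strong multiplicity one for tensor powers}\label{sec:smo}

Let $\rho_1,\rho_2$ be $l$-adic representations of $G_K$ of dimension $n$, and let $G$ be the Zariski closure of the image of $\rho_1\times\rho_2$. It is reductive, and we regard it as a complex group through a field isomorphism $\overline\Q_l\simeq\C$.

We use the algebraic Chebotarev theorem of Serre and Rajan \cite[Theorem 3]{R98}. It states that for a closed subvariety $Y\subset G$ stable under conjugation, the places with Frobenius in $Y$ have a natural density, equal to the proportion of components of $G$ contained in $Y$. In particular $T_m$ has natural density
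\begin{equation}\label{cheb}
d(T_m)=1-\beta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The first assertion follows from \eqref{cheb} and Proposition \ref{prop:all}. Every finite group is a Galois group over some number field. So Example \ref{ex:all}, with $d\to\infty$, gives the lower bounds for the exponent stated in and after the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
a) By \eqref{cheb} and Proposition \ref{prop:free}, $\rho_2\simeq\rho_c$ for a locally scalar cocycle $c$, which we inflate to $G_K$. Apply Lemma \ref{lem:local} to the closed subgroup generated by $g\in G_K$.

b) Let $\rho_2$ be a local twist of $\rho_1$. Both are defined over a finite extension of $\Q_l$, which contains a finite number $w$ of roots of unity. Then $T_w$ contains all unramified places, so $\rho_2\simeq\rho_c$ with $c$ locally scalar. Conversely, let $c$ be a locally scalar cocycle on $G_K$. Then $\rho_c$ agrees with $\rho_1$ on an open subgroup, so it is continuous, semisimple and finitely ramified. It is a local twist by Lemma \ref{lem:local}.

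An isomorphism $\rho_c\simeq\rho_{c'}$ commutes with the image under $\rho_1$ of an open subgroup, and so lies in $D$. Thus $\rho_c\simeq\rho_{c'}$ if and only if $c$ and $c'$ are cohomologous. Also $\rho_c\otimes\chi=\rho_{c\chi}$. The assertion now follows from Proposition \ref{prop:sha} and Tate's theorem that $H^2(G_K,\C^*)=0$ \cite[\S6]{Se}.

c) If $r=1$, then $c$ is itself a character. If $r\geq2$, its class in $\Sh(P,I)$ is killed by $m$, by Proposition \ref{prop:free}. By Proposition \ref{prop:sha} and the hypothesis, $\Sh(P,I)$ has no $p$-torsion for $p\mid m$. So the class is zero.

d) Take $\Psi$ and $c$ from Example \ref{ex:free}. Every symmetric group is the Galois group of a totally real extension of $\Q$, so $\Psi$ is the Galois group of an extension of totally real fields. Adjoining $\sqrt{-1}$, we obtain a CM field $K$ and a surjection $G_K\to\Psi$. The stabilizer of a point of $I$ corresponds to a CM field $L$ of degree $r$ over $K$.

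Choose an algebraic Hecke character of $L$ whose infinity type $(n_\tau)$ has distinct entries and satisfies $n_{\bar\tau}=-n_\tau$. Let $\rho_1$ be induced from its $l$-adic character. Then $\rho_1$ has distinct Hodge--Tate weights, is irreducible, and has $I$ as its $G_K$-set of constituents. The same holds for $\rho_2=\rho_c$. By Lemma \ref{lem:cocycle} and \eqref{cheb}, $d(T_m)=1-1/r^2$. Since $c$ is not locally scalar, the proof of b) shows that $\rho_2$ is not a local twist.
\end{proof}

\section{Applications to cusp forms}\label{sec:mf}

Let $\pi,\pi'$ be unitary cuspidal representations of $GL_2(\A_K)$ which are \emph{not} twists, with central characters $\omega,\omega'$. We regard
\[ a=a_v(\pi),\quad b=a_v(\pi'),\quad X=|a|^2,\quad Y=|b|^2,\quad x=X-1,\quad y=Y-1\]
as functions of the unramified place $v$, and do the same with Hecke characters. Unitarity gives $a=\omega\bar a$ and $b=\omega'\bar b$. For a function $\phi$ put
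\[ \E(\phi)=\lim_{s\to1^+}\frac{\sum_v\phi(v)Nv^{-s}}{\log(1/(s-1))}\]
when the limit exists. If $\phi$ is at most the indicator function of a set, that set has lower Dirichlet density at least $\E(\phi)$. Bounding densities in this way is standard; see for instance \cite{CJ,Wa}.

\subsection{Moments}
We use the following results.

(i) The lifts $A={\rm Ad}(\pi)$, $B={\rm Sym}^4(\pi)\otimes\omega^{-2}$ and $\pi\boxtimes\tilde\pi'$ are isobaric sums of unitary cuspidal representations \cite{GJ,Ki,KS,Ra1}. The lift $A$ is self-dual with trivial central character, and is cuspidal unless $\pi$ is dihedral. Define $A',B'$ likewise. Since $\pi,\pi'$ are not twists, $A\not\simeq A'$ \cite[Theorem 4.1.2]{Ra1}. We have $x=a_v(A)$ and $x^2=1+a_v(A)+a_v(B)$.

(ii) Call $\pi$ \emph{general} if it is not dihedral, tetrahedral or octahedral. Then $B$ is cuspidal. In the tetrahedral case $B=A\boxplus\kappa\boxplus\kappa^2$, with $\kappa$ of order $3$. In the octahedral case $B=\tau\boxplus(A\otimes\epsilon)$, with $\tau$ cuspidal on $GL_2$ and $\epsilon$ of order $2$ \cite[\S3.3]{KS}.

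(iii) For isobaric sums $\Pi,\Pi'$ of unitary cuspidal representations, let $\langle\Pi,\Pi'\rangle$ be the number of pairs of isomorphic constituents. The partial Euler product $L(s,\Pi\times\tilde\Pi')$ converges absolutely for $s>1$, and has order exactly $-\langle\Pi,\Pi'\rangle$ at $s=1$ \cite{JS,Sh}.

(iv) The largest absolute value $M_v$ of a Satake eigenvalue of $\pi_v$ or $\pi'_v$ is at most $Nv^{7/64}$ \cite{BB}.

If $\Pi,\Pi'$ are sums of unitary twists of $1,\pi,\pi'$ and the lifts in (i), then
\begin{equation}\label{mom}
\E\big(a_v(\Pi)\overline{a_v(\Pi')}\big)=\langle\Pi,\Pi'\rangle.
\end{equation}
This follows from (iii) on taking logarithms, provided that the prime powers contribute $O(1)$. By (iv), their contribution is $O(\sum M_v^{16}Nv^{-2})=O(\sum M_v^8Nv^{-9/8})$. The last sum converges by (iii), because $M_v^8\ll1+|a_v(B)|^2+|a_v(B')|^2$.

\subsection{Two dihedral representations}

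\begin{proposition}\label{prop:dih}
Suppose that $\pi,\pi'$ are dihedral and that $\pi$ is not finite dihedral. Then $\overline\delta\{X=Y\}\leq3/4$ and $\overline\delta\{a=b\}\leq2/3$.
\end{proposition}

\begin{proof}
Let $\pi,\pi'$ be induced from unitary Hecke characters $\psi,\psi'$ of quadratic extensions $L,L'$ of $K$. Denote conjugation over $K$ by $c$, and put $\mu=\psi/\psi^c$ and $\nu=\psi'/\psi'^c$. Then $\mu$ has infinite order. By Hecke's equidistribution theorem, the places at which a finitely generated group $\Lambda$ of unitary Hecke characters is trivial have Dirichlet density $1/|\Lambda|$, which is zero if $\Lambda$ is infinite. If $v$ splits in $L$ and $w\mid v$, then $X=2+\mu(w)+\mu(w)^{-1}$. In particular $a\neq0$ at such places, outside a set of density zero.

Suppose $L\neq L'$, and pull $\mu,\nu$ back to $LL'$. The nontrivial automorphism of $LL'/L$ interchanges $\mu\nu$ and $\mu\nu^{-1}$, whose product is $\mu^2$. So both have infinite order. Hence the places split in $LL'$ with $X=Y$ have density zero. At places inert in $L'$ we have $Y=0$. Thus $X\neq Y$ at the places split in $L$, outside a set of density zero, and both densities are at most $1/2$.

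Suppose $L=L'$. Replacing $\psi'$ by $\psi'^c$ if necessary, we may assume that $\mu\nu$ has infinite order. Put $\chi=\psi'/\psi$. Then $\chi\neq\chi^c$, for otherwise $\chi$ factors through the norm and $\pi,\pi'$ are twists. Outside a set of density zero, a split place with $X=Y$ satisfies $\mu(w)=\nu(w)$, that is, $\chi(w)=\chi^c(w)$. Such places have density at most $\frac12\cdot\frac12$. At these places $b=\chi(w)a$, so $a=b\neq0$ forces $\chi(w)=\chi^c(w)=1$. As $1,\chi,\chi^c$ are distinct, this happens with density at most $\frac12\cdot\frac13$. Adding $1/2$ for the inert places gives both bounds.
\end{proof}

\subsection{Odd powers}

\begin{lemma}\label{lem:odd}
Let $m$ be odd and $\eta=(\omega'/\omega)^{(m+1)/2}$. Then $a_v(\pi\otimes\eta)=a_v(\pi')$ for all $v\in T_m$.
\end{lemma}

\begin{proof}
This is clear if $a=0$. Otherwise $b=\zeta a$ with $\zeta^m=1$, and $\omega'/\omega=(b/\bar b)/(a/\bar a)=\zeta^2$. So $\eta(v)=\zeta^{m+1}=\zeta$.
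\end{proof}

The next proof is the fourth moment argument of \cite{Wa,Wo}.

\begin{proposition}\label{prop:odd}
If $\pi$ is not dihedral, then $\overline\delta\{a=b\}\leq2/3$.
\end{proposition}

\begin{proof}
Put $z=|a-b|^2$. Then $\E(z)=2$, and
\[ z^2=X^2+Y^2+4XY+2\,{\rm Re}(a^2\bar b^2)-4(X+Y)\,{\rm Re}(a\bar b).\]
By \eqref{mom}, $\E(X^2)=2$, $\E(XY)=1$ and $\E((X+Y)a\bar b)\geq0$. A character $\chi$ occurs in $1\boxplus A'$ with multiplicity $\langle\pi',\pi'\otimes\chi\rangle\leq1$. So $1\boxplus A'$ has no repeated constituent, and $\E(Y^2)\leq4$.

With $\nu=\omega'/\omega$ we have $\E(a^2\bar b^2)=\langle1\boxplus A,(1\boxplus A')\otimes\nu\rangle$. If $A\simeq A'\otimes\nu$, then central characters give $\nu^3=1$ and self-duality gives $A'\simeq A'\otimes\nu^2$. This implies $A'\simeq A'\otimes\nu^4\simeq A$, which is false. Hence $\E(a^2\bar b^2)\leq1$, and $\E(z^2)\leq12$.

The function $z/3-z^2/36$ is at most $1$, vanishes where $a=b$, and has mean at least $1/3$.
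\end{proof}

\subsection{Absolute values}
The same argument with $X-Y$ in place of $a-b$ would need $\E(X^3Y)$, which \eqref{mom} does not supply. The following polynomial avoids that moment.

\begin{lemma}\label{lem:poly}
For real $X,Y\geq0$ put
\[ Q(X,Y)=(X-Y)^2(39-6X-6Y)-(4X+4Y-3-3XY)^2.\]
Then $Q(X,Y)\leq108$ and $Q(X,X)\leq0$.
\end{lemma}

\begin{proof}
The second inequality is clear. With $t=X+Y$ and $p=XY$, expansion gives
\[ 108-Q=(t-3)^2(6t+13)-6p(8t-29)+9p^2.\]
This is nonnegative if $t\leq29/8$. If $t>29/8$, put $u=t-3>1/2$. Completing the square in $p$, we get
\[ 108-Q\geq(t-3)^2(6t+13)-(8t-29)^2=6u^3-33u^2+80u-25.\]
This cubic is increasing, since its derivative has negative discriminant. Its value at $u=1/2$ is $15/2$.
\end{proof}

\begin{proposition}\label{prop:abs}
Suppose that $\pi,\pi'$ are neither both dihedral nor both tetrahedral. Then $\overline\delta\{X=Y\}\leq3/4$.
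\end{proposition}

\begin{proof}
Up to interchanging $\pi$ and $\pi'$, there are five cases.

\emph{1. $\pi'$ is dihedral and $\pi$ is not.} Let $\epsilon$ be a character of order $2$ with $\pi'\otimes\epsilon\simeq\pi'$, so that $Y=0$ where $\epsilon=-1$. Central characters show that $A\otimes\epsilon\not\simeq A$, whence $\E(\epsilon X)=\E(\epsilon X^2)=0$. The function $\frac12(1-\epsilon)(X-X^2/4)$ is at most $1$, vanishes where $X=Y$, and has mean $1/4$.

\emph{2. $\pi$ is octahedral, and $\pi'$ is tetrahedral or octahedral.} Here $x,y$ are the Frobenius traces of homomorphisms $\varrho,\varrho':G_K\to SO(3)$, and $\varrho$ has image $S_4$. The normal subgroup $\varrho(\ker\varrho')$ is nontrivial. Otherwise $\varrho,\varrho'$ would have the same kernel, and would be equivalent, since $S_4$ has only one faithful representation in $SO(3)$. So this subgroup contains the normal four-group $V_4$. Each odd coset of $V_4$ consists of two elements of trace $1$ and two of trace $-1$. By the Chebotarev theorem, $x\neq y$ with density at least $\frac12\cdot\frac12$.

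\emph{3. $\pi$ is general and $B\simeq B'$.} Let $\{t,1,t^{-1}\}$ and $\{u,1,u^{-1}\}$ be the Satake parameters of $A$ and $A'$ at $v$. Then $\{t^{\pm1},t^{\pm2}\}=\{u^{\pm1},u^{\pm2}\}$ as multisets. If $x\neq y$, then $u\neq t^{\pm1}$, so $u=t^{\pm2}$ and $t=u^{\pm2}$. Hence $t^3=1$ or $t^5=1$, and the first would give $u=t^{\pm1}$. So $t$ has order $5$ and $(x-y)^2=5$. Since $\E((x-y)^2)=2$, the set $\{x\neq y\}$ has density $2/5$.

In the remaining two cases $\pi$ is general, $\pi'$ is not dihedral, and $B\not\simeq B'$. By (i) and (ii), neither $A$ nor $B$ occurs in $1\boxplus A'\boxplus B'$. (In the octahedral case $A'\otimes\epsilon$ has nontrivial central character.) So \eqref{mom} gives
\begin{equation}\label{indep}
\E(x^iy^j)=\E(x^i)\,\E(y^j)\qquad(0\leq i,j\leq2),
\end{equation}
with $\E(x)=\E(y)=0$ and $\E(x^2)=\E(y^2)=1$.

\emph{4. $\pi'$ is tetrahedral.} Then $Y$ takes the values $0,1,4$, with densities $1/4$, $2/3$, $1/12$. Where $X=1$ we have $a_v(B)=-1$, so
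\[ \overline\delta\{X=1\}\leq\E\big((1-a_v(B))^2/4\big)=1/2.\]
The indicator function of $\{Y=0\}$ is $(Y-1)(Y-4)/4$. By \eqref{indep},
\[ \overline\delta\{X=Y=0\}\leq\tfrac14\,\E\big((1-X/2)^2\big)=1/8.\]
Hence $\overline\delta\{X=Y\}\leq\frac12+\frac18+\frac1{12}<\frac34$.

\emph{5. $\pi'$ is octahedral or general.} Then $\E(x^3)=\langle A,1\boxplus A\boxplus B\rangle=1$, and likewise $\E(y^3)=1$. With \eqref{indep} this gives
\begin{gather*}
\E\big((X-Y)^2\big)=2,\qquad \E\big((X-Y)^2(X+Y)\big)=6,\\
\E\big((4X+4Y-3-3XY)^2\big)=\E\big((2+x+y-3xy)^2\big)=15.
\end{gather*}
So $\E(Q(X,Y))=78-36-15=27$. By Lemma \ref{lem:poly}, the set $\{X\neq Y\}$ has lower density at least $27/108=1/4$.
\end{proof}

\subsection{Proofs of the main statements}
Twists have the same adjoint lift, and so have $X=Y$ at every place where both are unramified. This shows that none of the pairs in the next example are twists.

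\begin{example}\label{ex:ell}
The elliptic curves $y^2=x^3+1$ and $y^2=x^3+4$ are isomorphic over $\F_p$ whenever $p>3$ and $2$ is a cube modulo $p$. These primes have density $2/3$. The two values of $a_7$ are $-4$ and $5$.

The curves $y^2=x^3-x$ and $y^2=x^3-2x$ both have $a_p=0$ for $p\equiv3\bmod4$. For $p\equiv1\bmod8$ they are quadratic twists over $\F_p$. So their values of $a_p^2$ agree on a set of density $3/4$. The two values of $a_5$ are $-2$ and $-4$.

The excluded pairs behave differently (compare \cite{Wa,Ts}). The two-dimensional irreducible representations of two distinct $S_3$-extensions with the same quadratic subfield have equal traces with density $7/9$, and $X\neq Y$ elsewhere. Next take a Galois extension whose group is the fibre product of two copies of $SL_2(\F_3)\subset SU(2)$ over $\Z/3$. The two projections are tetrahedral, hence automorphic by Langlands' theorem. Their traces are real, and differ in absolute value with density $\frac13\cdot\frac38=\frac18$.
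\end{example}

\begin{proof}[Proof of Theorem \ref{thm:gl2}]
Suppose that $\pi,\pi'$ are not twists. Twisting $\pi$ does not affect the hypotheses, so Lemma \ref{lem:odd} reduces a) to $m=1$. That case follows from Propositions \ref{prop:dih} and \ref{prop:odd}. Part b) follows from Propositions \ref{prop:dih} and \ref{prop:abs}. The last assertions follow from Example \ref{ex:ell}.
\end{proof}

\begin{remark}
If no pairs are excluded, the optimal constants are $7/9$ for odd $m$ and $7/8$ for even $m$. The first follows from Lemma \ref{lem:odd} and Walji's bound \cite[Theorem 2]{Wa}. For the second, the excluded pairs satisfy $|X-Y|\leq4$ and $\E((X-Y)^2)\geq2$. For general $\pi$ and $\pi'$ we do not claim that the constants of Theorem \ref{thm:gl2} are best possible.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:mf}]
The $l$-adic representation $\rho_f$ has Hodge--Tate weights $0$ and $k-1$, so it is Lie multiplicity free with $r\leq2$. By \eqref{cheb}, the set where $a_p(f)^m=a_p(f')^m$ has a natural density, and hence the same Dirichlet density. We have $\beta<1/2$, so by Lemma \ref{lem:cocycle} the representations $\rho_f$ and $\rho_{f'}$ are isomorphic on an open subgroup. Their determinants then show that $k=k'$.

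The set in question is therefore the set $T_m$ of the associated unitary representations. These are discrete series at infinity, so they are neither finite dihedral nor tetrahedral. By Theorem \ref{thm:gl2} they are twists by some $\chi$, which has finite order since $\chi^2=\omega'/\omega$. Optimality follows from Example \ref{ex:ell}.
\end{proof}

We end with the corresponding statement in higher rank.

\begin{corollary}
Let $K$ be a CM or totally real field, and let $\pi,\pi'$ be regular algebraic, polarizable, cuspidal representations of $GL_n(\A_K)$. Suppose that $n$ is prime or coprime to $m$. If $a_v(\pi)^m=a_v(\pi')^m$ on a set of upper natural density greater than $1-1/n^2$, then $\pi'\simeq\pi\otimes\chi$ with $\chi$ of finite order.
\end{corollary}

\begin{proof}
The $l$-adic representations attached to $\pi$ have distinct Hodge--Tate weights. By Patrikis and Taylor \cite{PT}, they are irreducible for a set of $l$ of positive density. For such an $l$ we have $r\mid n$, so Theorem \ref{thm:free} c) applies. The conclusion follows from class field theory and strong multiplicity one \cite{JS}.
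\end{proof}

\end{document}
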